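\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem*{known}{Order of magnitude}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{problem}{Problem}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title[Covering pairs in a finite lattice]
{The largest number of covering pairs\\ in a finite lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a lattice with $n$ elements. It has been known since the 1970s
that $L$ has $O(n^{3/2})$ covering pairs, and that the exponent cannot be
lowered.

Our main result is the sharp form of this bound: if $n$ is sufficiently
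large, then $L$ has at most
\[
   \frac{n-2}{4}\bigl(5+\sqrt{2n-7}\bigr)
\]
covering pairs, with equality if and only if $L$ is the subspace lattice of a
projective plane.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

A finite lattice is usually presented by its diagram. For a finite lattice
$L$, let $e(L)$ denote the number of edges of the diagram, that is, the number
of covering pairs $x\prec y$ in $L$. How large can $e(L)$ be if $L$ has $n$
elements?

An ordered set with $n$ elements may have $\lfloor n^2/4\rfloor$ covering
pairs. Lattices have far fewer. This was observed by W.~Klotz and L.~Lucht
\cite{KL71}, in their work on the number of finite lattices, and the extremal
problem is the subject of B.~Bollob\'as and I.~Rival \cite{BR79}.

\begin{known}[\cite{KL71}, \cite{BR79}]
The largest value of $e(L)$ for an $n$-element lattice $L$ lies between two
positive constant multiples of $n^{3/2}$.
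\end{known}

The bound is still quoted in this form; see, for instance, J.\,I. Munro,
B.~Sandlund, and C.~Sinnamon \cite{MSS20}. It leaves open the value of the
maximum and the shape of the lattices attaining it.

There is a natural candidate. A projective plane of order $s\geq2$ has
$s^2+s+1$ points and the same number of lines. So its subspace lattice has
$n=2(s^2+s+2)$ elements and $(s+3)(s^2+s+1)$ covering pairs. In terms of $n$,
the latter number is
\[
   f(n)=\frac{n-2}{4}\bigl(5+\sqrt{2n-7}\bigr)
       =\Bigl(\frac n2\Bigr)^{3/2}+\frac{5n}{4}+O(\sqrt n).
\]
By a theorem of I.~Reiman \cite{Re58} on bipartite graphs, no graded lattice
of length three does better. (We call a lattice \emph{graded of length three}
if all its maximal chains have four elements.) In a longer lattice, however,
an element may have many lower covers and many upper covers at the same time,
and the count behind Reiman's theorem gives only $n^{3/2}+n$. This exceeds
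$f(n)$ by a factor of about $2\sqrt2$.

In this paper, we prove that the projective planes are extremal among
\emph{all} large lattices.

\begin{main}
There is an integer $n_0$ such that the following statements hold for every
lattice $L$ with $n\geq n_0$ elements.
\begin{enumerate}
\item $e(L)\leq f(n)$.
\item $e(L)=f(n)$ if and only if $L$ is isomorphic to the subspace lattice of
a projective plane.
\end{enumerate}
\end{main}

This determines the maximum, and all the extremal lattices, for
$n=2(s^2+s+2)$ and every large prime power $s$. For the remaining values of
$n$, we obtain the maximum only asymptotically.

In Section~\ref{S:Covering}, we collect some counting lemmas. The methods of
that section are classical.

The main new tool is introduced in Section~\ref{S:Hubs}. A \emph{hub} is an
element that covers many elements, each of which again covers many elements
(or dually). We prove that a lattice has very few hubs.

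Sections \ref{S:Dense} and~\ref{S:Irregular} deal with a subset of a lattice
that has about as many covering pairs as a projective plane and no element of
small degree. In Section~\ref{S:Dense}, we divide its elements, other than the
hubs, into \emph{points} and \emph{lines}, and we prove that each hub lies
above all of them or below all of them. In Section~\ref{S:Irregular}, we study
the covering pairs among the points and lines that do not go from a point up
to a line. Each such pair turns out to leave many pairs of points unjoined.

These results are combined in Section~\ref{S:Length} to prove the Length
Theorem: a large lattice with nearly $f(n)$ covering pairs is graded of length
three. The general plan (remove the elements of small degree, find the
approximate structure, then rule out the defects) is the stability method of
extremal graph theory; see M.~Simonovits~\cite{Si68}.

In Section~\ref{S:Discussion}, we derive the Main Theorem and two corollaries,
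and we list some open problems.

\section{Covering pairs}\label{S:Covering}

All lattices in this paper are finite. For subsets $A$ and $B$ of a lattice
$L$, put
\[
   e(A,B)=|\{\,(a,b)\in A\times B\mid a\prec b\,\}|
   \qquad\text{and}\qquad e(A)=e(A,A).
\]
The symbol $\prec$, the word ``cover'', and all joins and meets always refer
to $L$, even when we work inside a subset.

If $y$ covers two distinct elements $a$ and $b$, then $y=a\vee b$. This
observation and its dual immediately give the following statement.

\begin{lemma}\label{L:basic}
Let $L$ be a lattice.
\begin{enumerate}
\item Two distinct elements of $L$ have at most one common upper cover and at
most one common lower cover.
\item If $y\nleq x$, then at most one lower cover of $y$ is $\leq x$; and
dually.
\end{enumerate}
\end{lemma}

We shall often use a standard estimate for almost disjoint sets.

\begin{lemma}\label{L:union}
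Let $X_1$, \dots, $X_t$ be finite sets, each with at least $\sigma>0$ elements.
If $|X_i\cap X_j|\leq\lambda$ for $i\neq j$, where $\lambda>0$, then
\[
   |X_1\cup\dots\cup X_t|\geq\tfrac12\min(t\sigma,\ \sigma^2/\lambda).
\]
\end{lemma}

\begin{proof}
Put $t'=\min(t,\lceil\sigma/\lambda\rceil)$. Then $\lambda(t'-1)<\sigma$. So
the union of the first $t'$ sets has at least
$t'\sigma-\lambda\binom{t'}2\geq t'\sigma/2$ elements.
\end{proof}

The next lemma is the inequality of T.~K\H{o}v\'ari, V.\,T. S\'os, and
P.~Tur\'an \cite{KST54}, in our setting.

\begin{lemma}\label{L:KST}
For subsets $A$ and $B$ of a lattice,
\[
   e(A,B)\leq|A|\sqrt{|B|}+|B|
   \qquad\text{and}\qquad
   e(A,B)\leq|B|\sqrt{|A|}+|A|.
\]
\end{lemma}

\begin{proof}
For $b\in B$, let $d_b$ be the number of lower covers of $b$ in $A$. By
Lemma~\ref{L:basic}(i), $\sum d_b(d_b-1)\leq|A|^2$. Hence the sum of
$(d_b-1)^2$, over all $b$ with $d_b\geq1$, is at most $|A|^2$. The first
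inequality follows by the Cauchy--Schwarz inequality, and the second is its
dual.
\end{proof}

For $v\geq2$, define
\[
   r(v)=\frac v4\bigl(1+\sqrt{2v-3}\bigr).
\]
Then $f(n)=r(n-2)+n-2$. Both $r$ and $f$ are increasing, and
\begin{equation}\label{E:increment}
   f(n)-f(n-1)=\bigl(\tfrac34+o(1)\bigr)\sqrt{n/2}.
\end{equation}

We need Reiman's bound \cite{Re58} with an extra term, which records the pairs
that have no common upper cover. The proof is the usual convexity argument.

\begin{lemma}\label{L:Reiman}
Let $A$ and $B$ be disjoint subsets of a lattice, with $1\leq|A|\leq|B|$ and
$v=|A|+|B|>6$. Let $W$ be the number of two-element subsets of $A$ with no
common upper cover in $B$. Then
\[
   e(A,B)\leq r(v)-\frac{v}{2r(v)}\,W.
\]
If $e(A,B)=r(v)$, then $A$ and $B$ are the points and the lines of a projective
plane, with $\prec$ as the incidence relation.
\end{lemma}

\begin{proof}
Write $e=e(A,B)$, $r=r(v)$, and $m=v/2$. Let $|A|=m-t$ and $|B|=m+t$, so that
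$t\geq0$. A direct computation shows that
\[
   r^2-mr=m^2(m-1)\qquad\text{and}\qquad m<r<m^2.
\]
With $d_b$ as in the previous proof, we have
$\sum d_b(d_b-1)=|A|(|A|-1)-2W$ and $\sum d_b^2\geq e^2/|B|$. Since
$|A||B|\leq m^2$, it follows that
\[
   e^2-(m+t)e\leq m^2(m-t-1)-2mW.
\]
We rewrite this as
\begin{equation}\label{E:Reiman}
   (r-e)(r+e-m)\geq 2mW+t(m^2-e).
\end{equation}
Both terms on the right are nonnegative, because $e\leq|A||B|\leq m^2$. So
$e\leq r$. Therefore, $0<r+e-m\leq2r$, and $r-e\geq mW/r$, as claimed.

Now let $e=r$. Then $W=t=0$ by \eqref{E:Reiman}, and equality holds in the
Cauchy--Schwarz inequality. So all the $d_b$ have the same value, say $s+1$.
Thus $m=s^2+s+1$, where $s\geq2$ since $m>3$. We have $m$ points and $m$ lines,
each line has $s+1$ points, and any two points lie on exactly one line. Hence
each point lies on $s+1$ lines, and each line meets $(s+1)s=m-1$ other lines.
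This is a projective plane of order $s$.
\end{proof}

\section{Hubs}\label{S:Hubs}

In this section, $H$ is an $n$-element subset of a lattice $L$. For $x\in H$,
let $d(x)$ be the number of lower covers of $x$ in $H$, and let $u(x)$ be the
number of upper covers of $x$ in $H$. We call $d(x)+u(x)$ the \emph{degree} of
$x$ in $H$.

\begin{definition}\label{D:hub}
Let $k$ be a positive integer. An element $z\in H$ is an \emph{upper $k$-hub}
if $z$ covers at least $k$ elements $y\in H$ with $d(y)\geq k$. \emph{Lower
$k$-hubs} are defined dually.
\end{definition}

For instance, in the subspace lattice of a projective plane of order $s$, the
unit is the only upper $k$-hub, for $2\leq k\leq s+1$.

\begin{lemma}\label{L:hub}
Let $k$ be a positive integer.
\begin{enumerate}
\item Every upper $k$-hub is above at least $k^2/2$ elements of $H$.
\item If $k^3>16n$, then there are at most $4n/k^2$ upper $k$-hubs.
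\end{enumerate}
The dual statements hold for lower $k$-hubs.
\end{lemma}

\begin{proof}
For every upper $k$-hub $z$, choose $k$ lower covers $y_1$, \dots, $y_k\in H$
of $z$ with $d(y_i)\geq k$. For each $i$, choose a set $X_i\subseteq H$ of
exactly $k$ lower covers of~$y_i$. Put $A_z=X_1\cup\dots\cup X_k$. By Lemmas
\ref{L:basic}(i) and~\ref{L:union}, we have $|A_z|\geq k^2/2$. This proves~(i).

Let $z$ and $z'$ be distinct upper $k$-hubs. We claim that
\[
   |A_z\cap A_{z'}|\leq2k.
\]
By symmetry, we can assume that $z\nleq z'$. Let $y_i$ and $X_i$ be the
elements and the sets chosen for $z$. By Lemma~\ref{L:basic}(ii), at most one
index $i$ satisfies $y_i\leq z'$. For every other index $i$, the same lemma
shows that at most one element of $X_i$ is $\leq z'$. So at most $k+(k-1)$
elements of $A_z$ are $\leq z'$. Since all the elements of $A_{z'}$ are
$\leq z'$, the claim follows.

If there are $t$ upper $k$-hubs, then Lemma~\ref{L:union}, applied to the sets
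$A_z$, yields $n\geq\min(tk^2/4,\ k^3/16)$. This proves~(ii).
\end{proof}

\section{Dense subsets}\label{S:Dense}

\begin{definition}\label{D:dense}
Consider a sequence of pairs $(L,H)$, where $L$ is a lattice,
$H\subseteq L$, and $n=|H|$ tends to infinity. Put $q=\sqrt{n/2}$. The sequence
is \emph{dense} if
\begin{enumerate}
\item every element of $H$ has degree at least $q/2$ in $H$;
\item $e(H)\geq f(n)-o(q)$.
\end{enumerate}
\end{definition}

In this section and the next, we fix a dense sequence and suppress its index.
All statements are about the terms with $n$ sufficiently large. The bounds
written as $O(\cdot)$ and $o(\cdot)$ do not depend on the elements or subsets
of $L$ under discussion. Note that $n=2q^2$ and $f(n)=(1+o(1))q^3$.

Put $k=\lceil q/20\rceil$. By a \emph{hub} we now mean an upper or a lower
$k$-hub. Let $Z$ be the set of hubs, and put $h=|Z|$. By
Lemma~\ref{L:hub}(ii),
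\[
   h\leq8n/k^2\leq6400.
\]

Let $N=H\setminus Z$. We call $x\in N$ a \emph{point} if $u(x)>d(x)$, and a
\emph{line} if $d(x)>u(x)$. If $u(x)=d(x)$, we assign $x$ to one of the two
classes arbitrarily. Let $P$ be the set of points and let $\Lambda$ be the set
of lines. Put $p=|P|$ and $l=|\Lambda|$. This setup is self-dual: reversing the
order interchanges the points and the lines.

\begin{lemma}\label{L:local}\hfill
\begin{enumerate}
\item Every line covers at least $q/6$ points, and every point is covered by at
least $q/6$ lines.
\item Every element of $N$ covers fewer than $q/6$ lines, and is covered by
fewer than $q/6$ points.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w$ be a line. By Definition~\ref{D:dense}(i), $d(w)\geq q/4$. Since $w$ is
not a hub, fewer than $k$ of its lower covers $y\in H$ satisfy $d(y)\geq k$.
Each of the others satisfies $u(y)>q/2-k>d(y)$, so it is a point or a hub. Thus
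$w$ covers at least $q/4-k-h\geq q/6$ points.

Every line $w$ satisfies $d(w)\geq k$. So an element that is not a hub covers
fewer than $k<q/6$ lines. The remaining statements follow by duality.
\end{proof}

A covering pair $x\prec y$ with $x$, $y\in N$ is \emph{regular} if $x$ is a
point and $y$ is a line; otherwise, it is \emph{irregular}. Let $b$ denote the
number of irregular pairs.

\begin{lemma}\label{L:sizes}
We have $p=(1+o(1))q^2$, $l=(1+o(1))q^2$, and $e(P,\Lambda)=(1+o(1))q^3$.
\end{lemma}

\begin{proof}
Put $k'=\lceil q^{3/4}\rceil$. An element of $H$ that covers at least $k'$
lines is an upper $k'$-hub. So by Lemma~\ref{L:hub}(ii),
\[
   e(\Lambda,H)\leq nk'+\frac{4n}{k'^{\,2}}\,n=O(q^{11/4}).
\]
Dually, $e(H,P)=O(q^{11/4})$. Every irregular pair is counted in one of these
two numbers, so $b=o(q^3)$. At most $hn=O(q^2)$ covering pairs of $H$ contain a
hub. By Definition~\ref{D:dense}(ii), we conclude that
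$e(P,\Lambda)\geq(1-o(1))q^3$.

By Lemma~\ref{L:KST}, both $p\sqrt l$ and $l\sqrt p$ are at least
$(1-o(1))q^3$. Multiplying, we get $pl\geq(1-o(1))q^4$. Since $p+l\leq2q^2$,
both $p$ and $l$ are $(1+o(1))q^2$. Now Lemma~\ref{L:KST} also gives the upper
estimate for $e(P,\Lambda)$.
\end{proof}

Next we show that a large set of points and a large set of lines are always
connected by many covering pairs.

\begin{lemma}\label{L:mixing}
There is a positive $\theta=o(1)$ such that, for all $S\subseteq P$ and
$T\subseteq\Lambda$,
\[
   e(S,T)\leq n\quad\text{implies that}\quad|S||T|\leq\theta q^4.
\]
\end{lemma}

\begin{proof}
Assume that $e(S,T)\leq n$. Using Lemma~\ref{L:KST} twice, we obtain
\begin{align*}
   e(P,\Lambda)&=e(S,T)+e(S,\Lambda\setminus T)+e(P\setminus S,\Lambda)\\
     &\leq n+|S|\sqrt{l-|T|}+(p-|S|)\sqrt l+2l\\
     &\leq p\sqrt l+3n-\frac{|S||T|}{2\sqrt l}.
\end{align*}
Thus $|S||T|\leq2\sqrt l\,\bigl(p\sqrt l+3n-e(P,\Lambda)\bigr)$. The right side
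does not depend on $S$ and $T$, and it is $o(q^4)$ by Lemma~\ref{L:sizes}.
\end{proof}

The following lemma turns these estimates into an exact statement about the
order of $L$.

\begin{lemma}\label{L:dichotomy}
There is an $\eta=o(1)$ such that every $x\in L$ is either an upper bound of
$N$, or satisfies $|\{\,y\in H\mid y\leq x\,\}|\leq\eta q^2$; and dually.
\end{lemma}

\begin{proof}
Let $S$ be the set of points that are $\leq x$. Let $T$ be the set of lines that
are not $\leq x$, and let $t=l-|T|$ be the number of the remaining lines.

First, assume that $|S|\leq\sqrt\theta\,q^2$. Every point covered by a line in
$\Lambda\setminus T$ belongs to $S$. So by Lemmas \ref{L:union}
and~\ref{L:local}(i),
\[
   \min(tq/12,\ q^2/72)\leq\sqrt\theta\,q^2,
\]
and hence $t\leq12\sqrt\theta\,q$. The number of elements of $H$ that are
$\leq x$ is at most $|S|+t+h\leq\eta q^2$, where $\eta=2\sqrt\theta+1/q$.

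Second, assume that $|S|>\sqrt\theta\,q^2$. By Lemma~\ref{L:basic}(ii), a line
in $T$ covers at most one element of $S$. So $e(S,T)\leq n$, and
Lemma~\ref{L:mixing} gives $|T|\leq\sqrt\theta\,q^2$. Hence $t\geq q^2/2$.
Since $e(P\setminus S,\Lambda\setminus T)=0$, another application of
Lemma~\ref{L:mixing} gives
\begin{equation}\label{E:outside}
   |P\setminus S|\leq2\theta q^2.
\end{equation}

Suppose that there is a point $a\notin S$. At least $q/6$ lines cover $a$, and
they all belong to $T$. Each of them covers at least $q/6-2$ points of
$P\setminus S$ other than $a$. By Lemma~\ref{L:basic}(i), no such point is
counted twice. So $|P\setminus S|\geq(q/6)(q/6-2)$, which contradicts
\eqref{E:outside}. Therefore, $S=P$. Every line is a join of two points, so $x$
is an upper bound of $N$.

The statement of Lemma~\ref{L:mixing} is self-dual, so the dual assertion has
the same proof.
\end{proof}

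\begin{corollary}\label{C:small}
No element of $N$ is an upper bound or a lower bound of $N$. Consequently,
every element of $N$ is comparable with only $o(q^2)$ elements of $H$.
\end{corollary}

\begin{proof}
A point is covered by a line, so it is not an upper bound of $N$. A line $w$
covers a point, which is also covered by a line $w'\neq w$. Then $w'\nleq w$,
so $w$ is not an upper bound of $N$. The statement on lower bounds is dual. Now
apply Lemma~\ref{L:dichotomy}.
\end{proof}

Put $0_N=\bigwedge N$ and $1_N=\bigvee N$. By Corollary~\ref{C:small}, we have
$0_N<x<1_N$, for all $x\in N$.

\begin{corollary}\label{C:hubs}
A covering pair that consists of a hub and an element of $N$ is of the form
$0_N\prec a$, with $a\in P$, or of the form $w\prec1_N$, with $w\in\Lambda$.
\end{corollary}

\begin{proof}
Let the hub $z$ and $x\in N$ form a covering pair. By duality, we can assume
that $z$ is an upper $k$-hub. By Lemma~\ref{L:hub}(i), $z$ is above at least
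$q^2/800$ elements of $H$. So $z$ is an upper bound of $N$, by
Lemma~\ref{L:dichotomy}. Thus $x<1_N\leq z$, and therefore $x\prec z=1_N$.
There is a line strictly between any point and $1_N$, so $x$ is a line.
\end{proof}

\section{Irregular pairs}\label{S:Irregular}

We keep the notation of Section~\ref{S:Dense}. Let $W$ be the number of
two-element subsets of $P$ with no common upper cover in $\Lambda$. By
Lemma~\ref{L:Reiman}, a large $W$ forces a loss in the number of regular pairs.
So our goal is to bound $W$ from below by the number $b$ of irregular pairs.

\begin{proposition}\label{P:waste}
$W\geq bq^2/48000$.
\end{proposition}

\begin{proof}
Let us call $(a,w)\in P\times\Lambda$ a \emph{long pair} if $a<w$ but $w$ does
not cover $a$. Let $R$ be the number of long pairs. We compare both $W$ and $b$
with $R$.

\begin{claim}\label{C:one}
$W\geq Rq/24$.
\end{claim}

\begin{proof}
Let $(a,w)$ be a long pair. Suppose that at least $q/12$ points $c$ satisfy
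$a\leq c\prec w$. By Lemmas \ref{L:union} and~\ref{L:local}(i), at least
$q^2/144$ lines cover one of these points. All these lines are above $a$,
contradicting Corollary~\ref{C:small}.

Since $w$ covers at least $q/6$ points, at least $q/12$ points $c\prec w$
satisfy $a\nleq c$. For such a point, $c<a\vee c\leq w$, and so $a\vee c=w$. A
common upper cover of $a$ and $c$ would have to be $w$, which does not cover
$a$. Hence $\{a,c\}$ is counted in $W$. The set $\{a,c\}$ determines $w$, so it
arises from at most two long pairs.
\end{proof}

\begin{claim}\label{C:two}
$b\leq2000R/q$.
\end{claim}

\begin{proof}
For $z\in N$, let $j(z)$ be the number of lines covered by $z$. Let $A(z)$ be
the set of points covered by at least one of these lines. By
Lemma~\ref{L:local}(ii), $j(z)<q/6$. So Lemmas \ref{L:union}
and~\ref{L:local}(i) give
\begin{equation}\label{E:Az}
   |A(z)|\geq j(z)\,q/12.
\end{equation}

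If $z$ is a line and $a\in A(z)$, then $(a,z)$ is a long pair. Summing
\eqref{E:Az} over all lines $z$, we get $e(\Lambda,\Lambda)\leq12R/q$. The
concept of a long pair is self-dual, so also $e(P,P)\leq12R/q$.

It remains to estimate $e(\Lambda,P)=\sum_{z\in P}j(z)$. For $i\geq1$, let
$P_i$ be the set of points $z$ with $j(z)\geq i$. Let $\Lambda_i$ be the set of
lines covering at least one element of~$P_i$. Since $|P_i|\leq2q^2$, Lemmas
\ref{L:union} and~\ref{L:local}(i) give
\[
   |\Lambda_i|\geq\min(|P_i|\,q/12,\ q^2/72)\geq|P_i|/144.
\]
For a line $w$, let $J(w)$ be the number of indices $i$ with $w\in\Lambda_i$.
If $J(w)>0$, then $w$ covers a point $z$ with $j(z)\geq J(w)$, and $(a,w)$ is a
long pair for every $a\in A(z)$. By \eqref{E:Az},
\[
   R\geq\frac q{12}\sum_{w\in\Lambda}J(w)
    =\frac q{12}\sum_{i\geq1}|\Lambda_i|
    \geq\frac q{1728}\sum_{i\geq1}|P_i|
    =\frac q{1728}\,e(\Lambda,P).
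\]
Since $b=e(\Lambda,\Lambda)+e(P,P)+e(\Lambda,P)$, the claim follows.
\end{proof}

The proposition follows from Claims \ref{C:one} and~\ref{C:two}.
\end{proof}

\section{The Length Theorem}\label{S:Length}

We can now describe all the covering pairs of a dense subset.

\begin{proposition}\label{P:dense}
In a dense sequence, every term $(L,H)$ with $n=|H|$ sufficiently large has the
following properties.
\begin{enumerate}
\item The hubs are exactly $0_N$ and $1_N$.
\item Every covering pair in $H$ is of the form $0_N\prec a$, $a\prec w$, or
$w\prec1_N$, where $a$ is a point and $w$ is a line.
\item $e(H)\leq f(n)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By duality, we can assume that $p\leq l$. We apply Lemma~\ref{L:Reiman} to $P$
and $\Lambda$. Here $v=n-h$, so $v/(2r(v))=(1+o(1))/q$. By
Proposition~\ref{P:waste},
\[
   e(P,\Lambda)\leq r(n-h)-\frac{bq}{50000}.
\]
Let $g$ be the number of covering pairs that consist of a hub and an element
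of~$N$. At most $h^2$ covering pairs consist of two hubs. Therefore,
\begin{equation}\label{E:total}
   e(H)\leq r(n-h)+g+h^2-b\Bigl(\frac q{50000}-1\Bigr).
\end{equation}

Suppose that $0_N$ or $1_N$ is not a hub. Then
$g\leq\max(p,l)=(1+o(1))q^2$, by Corollary~\ref{C:hubs} and
Lemma~\ref{L:sizes}. Since $f(n)=r(n)+2q^2-O(q)$, inequality \eqref{E:total}
gives $e(H)\leq f(n)-(1-o(1))q^2$. This contradicts
Definition~\ref{D:dense}(ii). So $0_N$ and $1_N$ are hubs, and $h\geq2$.

By Corollary~\ref{C:hubs}, $g\leq p+l=n-h$. Thus \eqref{E:total} yields
\[
   e(H)\leq f(n-h+2)+O(1)-b\Bigl(\frac q{50000}-1\Bigr).
\]
If $h\geq3$, then the right side is at most $f(n)-(\frac34-o(1))q$, by
\eqref{E:increment}. If $b\geq1$, then it is at most $f(n)-q/50000+O(1)$. Both
possibilities contradict Definition~\ref{D:dense}(ii). So $h=2$ and $b=0$.

This proves (i). Since $1_N$ does not cover $0_N$, statement (ii) follows from
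$b=0$ and Corollary~\ref{C:hubs}. Finally, by (ii),
\[
   e(H)\leq e(P,\Lambda)+p+l\leq r(n-2)+n-2=f(n).\qedhere
\]
\end{proof}

To pass from dense subsets to arbitrary lattices, we remove the elements of
small degree. What remains need not be a lattice, which is why we have been
working with subsets.

\begin{theorem}[\textbf{Length Theorem}]\label{T:Length}
There are a constant $\gamma>0$ and an integer $n_0$ with the following
property. If $L$ is a lattice with $n\geq n_0$ elements and
\[
   e(L)\geq f(n)-\gamma\sqrt n,
\]
then $L$ is graded of length three.
\end{theorem}

\begin{proof}
Otherwise, there is a sequence of lattices $L$, none of them graded of length
three, such that $n=|L|$ tends to infinity and $e(L)\geq f(n)-o(\sqrt n)$.

Let us call $e(H)-f(|H|)$ the \emph{excess} of a subset $H$ of $L$. Start with
$H=L$. As long as $t=|H|>\sqrt n$ and some element has degree less than
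$\frac12\sqrt{t/2}$ in $H$, remove one such element from $H$. For large $n$, by
\eqref{E:increment}, each removal raises the excess by at least
$\frac16\sqrt{t/2}$.

The process cannot reach a set with at most $\sqrt n$ elements. Indeed, such a
set has excess at most $n$, whereas the first $\lceil n/2\rceil$ removals would
already raise the excess by at least $n^{3/2}/24$. So the process stops at a
set $H$ with $|H|>\sqrt n$, in which all degrees are at least
$\frac12\sqrt{|H|/2}$.

If $H=L$, then $e(H)\geq f(|H|)-o(\sqrt{|H|})$ by assumption. If $H\neq L$, then
the excess of $H$ is at least $\frac16\sqrt{n/2}-o(\sqrt n)>0$. So the pairs
$(L,H)$ form a dense sequence.

Let $n$ be large. By Proposition~\ref{P:dense}(iii), the excess of $H$ is not
positive; hence $H=L$. By Proposition~\ref{P:dense}(i), $0_N$ and $1_N$ are the
zero and the unit of $L$. By Proposition~\ref{P:dense}(ii), every maximal chain
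of $L$ has the form $0_N\prec a\prec w\prec1_N$. This contradicts the choice of
$L$.
\end{proof}

\begin{example}
The term $\gamma\sqrt n$ has the right order of magnitude. Adjoin a new unit to
the subspace lattice of a projective plane. The resulting lattice has length
four. If it has $n$ elements, then it has $f(n-1)+1=f(n)-O(\sqrt n)$ covering
pairs.
\end{example}

\section{Discussion}\label{S:Discussion}

\subsection{The Main Theorem and some corollaries}

\begin{proof}[Proof of the Main Theorem]
Choose $n_0\geq9$ as in the Length Theorem. Let $L$ be a lattice with
$n\geq n_0$ elements and $e(L)\geq f(n)$. Then $L$ is graded of length three.
Let $A$ be its set of atoms and $B$ its set of dual atoms. By duality, we can
assume that $|A|\leq|B|$. By Lemma~\ref{L:Reiman},
\[
   e(L)=e(A,B)+n-2\leq r(n-2)+n-2=f(n).
\]
So equality holds throughout. By the last statement of Lemma~\ref{L:Reiman},
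$L$ is isomorphic to the subspace lattice of a projective plane. Conversely, we
saw in the Introduction that such a lattice has exactly $f(n)$ covering pairs.
\end{proof}

Let $E(n)$ denote the largest number of covering pairs in an $n$-element
lattice.

\begin{corollary}
For every sufficiently large integer $s$,
\[
   E\bigl(2(s^2+s+2)\bigr)\leq(s+3)(s^2+s+1),
\]
with equality if and only if there is a projective plane of order $s$. In
particular, equality holds for all large prime powers $s$.
\end{corollary}

Thus an exact formula for $E(n)$, valid for all $n$, would decide which large
integers are orders of projective planes.

\begin{corollary}
$(n/2)^{3/2}-O(n^{1.2625})\leq E(n)\leq(n/2)^{3/2}+\frac54n+O(\sqrt n)$.
\end{corollary}

\begin{proof}
The upper bound is part (i) of the Main Theorem. By R.\,C. Baker, G.~Harman,
and J.~Pintz \cite{BHP01}, the interval $[x-x^{0.525},x]$ contains a prime, for
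all large $x$. Let $s$ be such a prime for $x=\sqrt{n/2}-1$. The subspace
lattice of a plane of order $s$ has at most $n$ elements. Placing a chain on
top of it, we obtain an $n$-element lattice with at least
$s^3=(n/2)^{3/2}-O(n^{1.2625})$ covering pairs.
\end{proof}

\subsection{The papers \cite{Re58} and \cite{Fu96}}

A graded lattice of length three is the same thing as a bipartite graph, with
designated lower and upper classes, that has no four-cycle and no isolated
vertex. For these lattices, the Main Theorem is Reiman's result \cite{Re58}.
Our contribution is the reduction of the general case to this one.

For graphs that need not be bipartite, Z.~F\"uredi \cite{Fu96} proved that a
graph on $s^2+s+1$ vertices with no four-cycle has at most $\frac12s(s+1)^2$
edges, for $s>13$. The bound is attained by the polarity graphs of projective
planes. The Main Theorem is an analogue of this result, but not a consequence
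of it, since the diagram of a lattice may contain many four-cycles.

\subsection{Some open problems}

Some restriction on $n$ is necessary in the Main Theorem. The lattice $M_5$ has
seven elements and ten covering pairs, while $f(7)<10$. We have not computed a
value for $n_0$.

\begin{problem}
What is the smallest $n_0$ for which the Main Theorem holds?
\end{problem}

The Length Theorem applies only when $E(n)$ is very close to $f(n)$.

\begin{problem}
Is $E(n)$ attained by a lattice of length three, for every sufficiently
large~$n$?
\end{problem}

A positive answer would reduce the computation of $E(n)$, for large $n$, to the
Zarankiewicz problem for the four-cycle.

\begin{thebibliography}{9}

\bibitem{BHP01}
R.\,C. Baker, G.~Harman, and J.~Pintz,
\emph{The difference between consecutive primes, II},
Proc. London Math. Soc. (3) \textbf{83} (2001), 532--562.

\bibitem{BR79}
B.~Bollob\'as and I.~Rival,
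\emph{The maximal size of the covering graph of a lattice},
Algebra Universalis \textbf{9} (1979), 371--373.

\bibitem{Fu96}
Z.~F\"uredi,
\emph{On the number of edges of quadrilateral-free graphs},
J. Combin. Theory Ser.~B \textbf{68} (1996), 1--6.

\bibitem{KL71}
W.~Klotz and L.~Lucht,
\emph{Endliche Verb\"ande},
J. Reine Angew. Math. \textbf{247} (1971), 58--68.

\bibitem{KST54}
T.~K\H{o}v\'ari, V.\,T. S\'os, and P.~Tur\'an,
\emph{On a problem of K.~Zarankiewicz},
Colloq. Math. \textbf{3} (1954), 50--57.

\bibitem{MSS20}
J.\,I. Munro, B.~Sandlund, and C.~Sinnamon,
\emph{Space-efficient data structures for lattices},
17th Scandinavian Symposium and Workshops on Algorithm Theory (SWAT 2020),
LIPIcs \textbf{162}, Article~31; arXiv:1902.05166.

\bibitem{Re58}
I.~Reiman,
\emph{\"Uber ein Problem von K.~Zarankiewicz},
Acta Math. Acad. Sci. Hungar. \textbf{9} (1958), 269--273.

\bibitem{Si68}
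M.~Simonovits,
\emph{A method for solving extremal problems in graph theory, stability
problems},
Theory of Graphs (Proc. Colloq., Tihany, 1966), Academic Press, New York,
1968, 279--319.

\end{thebibliography}

\end{document}
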